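# A short proof of the existence of maximal solutions for very singular fractional diffusion on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vázquez proved that $\partial_tu+(-\Delta)^s\Phi(u)=0$, with $\Phi(u)=-u^{-n}$ or $\log u$, has a global, positive, maximal solution on $\mathbb R$ for every nonzero datum in $L^1_+$ when $0\le n<2s-1$. We derive this theorem from two short estimates: the usual approximations are Cauchy in $L^1$, and $\Phi(u)$ is globally Hölder continuous in $x$. As complements, we extend maximality to very weak solutions satisfying a mild local bound, and we show that it fails among unrestricted very weak solutions.

## 1. Introduction

Fix $1/2<s<1$ and $0\le n<2s-1$. Let $L=(-\Delta)^s$ on $\mathbb R$. Let $\Phi(r)=-r^{-n}$ if $n>0$ and $\Phi(r)=\log r$ if $n=0$, with $\Phi(0)=-\infty$. We study

$$\partial_tu+L\Phi(u)=0,\qquad u(0)=u_0\in L^1_+(\mathbb R).\tag{1}$$

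Put

$$\sigma=2s-1,\qquad \alpha=\frac1{\sigma-n},\qquad \omega(x)=(1+|x|)^{-1-2s},\qquad Q_T=\mathbb R\times(0,T).$$

In Sections 1–3, the constants $c,C>0$ depend only on $n$ and $s$.

A *solution* always means a very weak solution. This is a function $0\le w\in C([0,T);L^1_{\rm loc})$ with $\omega\Phi(w)\in L^1_{\rm loc}(0,T;L^1(\mathbb R))$ such that

$$\iint w\,\partial_t\zeta=\iint\Phi(w)\,L\zeta\qquad\text{for all }\zeta\in C_c^\infty(Q_T).\tag{2}$$

The weighted condition says exactly that the right side always converges absolutely. We call $w$ *integrable* if $w\in C([0,T);L^1)$. We call it *tame* if

$$w\in L^\infty_{\rm loc}(Q_T)\qquad\text{or}\qquad \Phi(w)\in L^1_{\rm loc}(0,T;L^\infty_{\rm loc}(\mathbb R)).$$

Continuous solutions are tame. So are solutions of locally finite energy, since $H^s_{\rm loc}\subset L^\infty_{\rm loc}$.

For $\varepsilon>0$, the *lift* $u_\varepsilon\ge\varepsilon$ is the solution of the non-singular problem with datum $u_0+\varepsilon$ (see Section 2). Following [V, §9.4], a solution $w$ of (1) is *good* if it admits comparison with the lifts, that is, $w\le u_\varepsilon$ for all $\varepsilon>0$.

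**Theorem A.** *Let $u_0\in L^1_+(\mathbb R)$ have mass $M>0$.*

**(i)** *As $\varepsilon\downarrow0$, the lifts decrease to a limit $u$, and $u_\varepsilon-\varepsilon\to u$ in $C([0,T];L^1)$ for every finite $T$. In particular $u\in C([0,\infty);L^1)$, $u(0)=u_0$ and $\int u(t)=M$. The maps $u_0\mapsto u(t)$ form a semigroup of order-preserving $L^1$ contractions.*

**(ii)** *The function $u$ is a solution of (1), and it is continuous and strictly positive on $\mathbb R\times(0,\infty)$. If $[-\rho_0,\rho_0]$ carries at least half of the mass of $u_0$, then*

$$\frac{c\,t^{1/(1+n)}}{\big(|x|+\rho_0+(t/M^{1+n})^\alpha\big)^{2s/(1+n)}}\le u(x,t)\le C\,M^{2s\alpha}t^{-\alpha}.\tag{3}$$

**(iii)** *The solution $u$ is maximal: $w\le u$ for every good solution $w$ of (1).*

**(iv)** *Every tame integrable solution of (1) is good. Hence $u$ is the largest such solution, and the only one that conserves mass.*

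The assumption $M>0$ is implicit in [V], since $u_0=0$ gives the limit $0$.

### Previous results

Parts (i)–(iii) contain the main theorem of Vázquez [V, Theorem 1.1]. They also contain the mass conservation, bounds and semigroup property of [V, Theorem 1.2]. Bonforte, Segatti and Vázquez [BSV] showed that the limit vanishes for all other $0<s<1$ and $n\ge0$, except $(s,n)=(1/2,0)$.

The only proof of the theorem that I know is the one in [V]. It builds a subsolution from an explicit singular solution and makes solutions global by symmetrization. It then constructs Barenblatt solutions and determines their tails. Finally, it transfers these tails to general data by Aleksandrov reflection and a shifting comparison principle, which is proved through the Caffarelli–Silvestre extension.

Comparison with the lifts is a hypothesis in [V], and is proved for strong solutions in [BSV]. For uniqueness of very weak solutions when $\Phi(0)$ is finite, see [DEJ, GMP, BPQ].

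### What is new

The main contribution is the proof of (i)–(iii) in Section 3, which uses none of the tools just listed. It rests on two observations.

1. The mass of $u_\varepsilon-\varepsilon$ spreads over a length of order at most $\varepsilon^{-(1+n)/(2s)}$. Halving $\varepsilon$ raises this function by at most $\varepsilon$. The product of these two quantities is summable over dyadic $\varepsilon$ exactly when $n<2s-1$.
2. On the line, an $L^1$ bound for $L\Phi(u)=-\partial_tu$ makes $\Phi(u)$ Hölder continuous. So $\Phi(u)$ is finite everywhere as soon as it is finite somewhere.

The only result on nonlinear diffusion that we quote is well-posedness for a Lipschitz nonlinearity. The Barenblatt solutions and long-time asymptotics of [V, Theorems 1.3 and 1.4] are neither used nor reproved.

Part (iv), proved in Section 4, goes beyond [V]. So does the next result, proved in Section 5. It shows that the phrase "maximal among all solutions" in [V, Theorem 1.1] must be read with a restriction, such as the one made in [V, §9.4] or in (iv).

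**Theorem B.** *For every $u_0$ as in Theorem A, problem (1) has a global integrable very weak solution that does not lie below $u$.*

## 2. The non-singular problem

We use the following standard result [DEJ, Theorems 2.8 and 2.10].

> Let $\varphi$ be Lipschitz and nondecreasing, with $\varphi(0)=0$. For $0\le f\in L^1\cap L^\infty$, the problem $\partial_tv+L\varphi(v)=0$, $v(0)=f$, has a unique distributional solution in $L^1(Q_T)\cap L^\infty(Q_T)\cap C([0,T];L^1_{\rm loc})$ for each finite $T$. It satisfies $0\le v\le\|f\|_\infty$ and $\int v(t)=\int f$. Two such solutions satisfy $\int(v-\tilde v)_+(t)\le\int(f-\tilde f)_+$.

Since $v\ge0$ has constant mass, it belongs to $C([0,\infty);L^1)$. We apply this result to

$$\varphi_\varepsilon(r)=\Phi(\varepsilon+r_+)-\Phi(\varepsilon),\qquad 0\le\varphi_\varepsilon(r)\le\varepsilon^{-1-n}r_+ .$$

By density, we obtain a semigroup $S^\varepsilon_t$ of contractions on $L^1_+$ that preserves order and mass. Set

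$$v_\varepsilon(t)=S^\varepsilon_tu_0,\qquad u_\varepsilon=\varepsilon+v_\varepsilon .$$

By uniqueness, these are the approximations used in [V]. Since $\varphi_\varepsilon$ is Lipschitz, the equation survives the density argument. Thus $u_\varepsilon$ satisfies (2), and, as tempered distributions,

$$L\int_t^{t+h}\varphi_\varepsilon(v_\varepsilon(\tau))\,d\tau=v_\varepsilon(t)-v_\varepsilon(t+h)\qquad(t,h\ge0).\tag{4}$$

We need three familiar properties of the lifts.

**Order.** The lift $u_\varepsilon$ is nondecreasing in both $u_0$ and $\varepsilon$. This is the usual maximum principle for the non-singular equation. For bounded data it is a special case of Lemma 3, whose proof is independent of Sections 2 and 3. General data follow by density.

**Scaling.** For $A,R>0$, the function $A\,u_\varepsilon(Rx,A^{-1-n}R^{2s}t)$ is the lift of the datum $Au_0(Rx)$ at level $A\varepsilon$. This follows from uniqueness and the identity $\varphi_{A\varepsilon}(Ar)=A^{-n}\varphi_\varepsilon(r)$.

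**Time monotonicity** (Bénilan–Crandall [BC]). Taking $R=1$ and $A\ge1$, order and scaling give $u_\varepsilon(t)\le A\,u_\varepsilon(A^{-1-n}t)$. Since $1+n\ge1$, it follows that

$$u_\varepsilon(t')\le (t'/t)\,u_\varepsilon(t)\qquad(0<t\le t').\tag{5}$$

Finally, fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put $\chi_R=\chi(\cdot/R)$, so that $\|L\chi_R\|_\infty\le CR^{-2s}$.

## 3. Proof of the existence theorem

We shall twice use that $\|f-g\|_1=2\int(f-g)_+$ whenever $\int f=\int g$.

### 3.1. The approximations are Cauchy

**Lemma 1.** *Let $u_0$ be supported in $[-\rho,\rho]$, and put $\kappa=(\sigma-n)/(1+2s)\in(0,1)$. Then*

$$\|v_\varepsilon(t)-v_\delta(t)\|_1\le C(\rho+Mt\rho^{-2s})\,\delta^\kappa\qquad(0<\varepsilon\le\delta\le1).$$

*Proof.* For $R\ge\rho$, test (4) on $[0,t]$ with $\chi_R$. By conservation of mass,

$$\int_{|x|>2R}v_\varepsilon(t)\le\int(u_0-v_\varepsilon(t))\chi_R=\int_0^t\!\!\int\varphi_\varepsilon(v_\varepsilon)L\chi_R\le CMt\,\varepsilon^{-1-n}R^{-2s}.\tag{6}$$

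Suppose first that $\delta\le2\varepsilon$. From $u_\varepsilon\le u_\delta$ we get $v_\varepsilon-v_\delta\le\varepsilon$. Also $v_\varepsilon-v_\delta\le v_\varepsilon$. The two functions have the same mass, so

$$\|v_\varepsilon(t)-v_\delta(t)\|_1\le2\int\min(\varepsilon,v_\varepsilon(t))\le8R\varepsilon+CMt\,\varepsilon^{-1-n}R^{-2s}.$$

The choice $R=\rho\,\varepsilon^{\kappa-1}$ gives the bound $C(\rho+Mt\rho^{-2s})\varepsilon^\kappa$. For general $\varepsilon$, pass through the levels $\delta,\delta/2,\delta/4,\dots$ and sum the geometric series. ∎

*Proof of (i).* By Lemma 1, $v_\varepsilon$ converges in $C([0,T];L^1)$ when $u_0$ has compact support. All the $S^\varepsilon_t$ are contractions, so the same holds for every $u_0\in L^1_+$. The limit $u$ is also the decreasing limit of $u_\varepsilon=\varepsilon+v_\varepsilon$. Mass conservation, order, contractivity and the semigroup law pass to strong limits of contractions. ∎

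The scaling property and (5) also pass to $u$. Hence

$$\|u(t+h)-u(t)\|_1=2\int(u(t+h)-u(t))_+\le 2Mh/t\qquad(t,h>0).\tag{7}$$

### 3.2. A global Hölder estimate

We next combine the time-integrated equation with time monotonicity. This device appears in [BV], and [BSV] uses it to prove non-existence.

**Lemma 2.** *For every $t>0$, $u(t)$ has a positive continuous representative, and*

$$|\Phi(u(x,t))-\Phi(u(y,t))|\le \frac{CM}{t}\,|x-y|^\sigma\qquad(x,y\in\mathbb R).\tag{8}$$

*Proof.* Suppose $W,f\in L^1$ and $LW=f$. Then $\widehat W$ is bounded and $|\widehat W(\xi)|\le\|f\|_1|\xi|^{-2s}$, so $\widehat W\in L^1$. Fourier inversion gives, for $x,y$ outside a null set,

$$|W(x)-W(y)|\le\frac{\|f\|_1}{2\pi}\int\frac{|e^{i(x-y)\xi}-1|}{|\xi|^{2s}}\,d\xi=C\|f\|_1|x-y|^\sigma .$$

The integral converges because $1<2s<2$.

Apply this to (4), and put $\lambda=1+h/t$. By (5),

$$\lambda^{-1}u_\varepsilon(t+h)\le u_\varepsilon(\tau)\le\lambda u_\varepsilon(t)\qquad(t\le\tau\le t+h).$$

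The constant $\Phi(\varepsilon)$ cancels in the difference $W(y)-W(x)$, and we obtain

$$\Phi\big(\lambda^{-1}u_\varepsilon(y,t+h)\big)\le\Phi\big(\lambda u_\varepsilon(x,t)\big)+\frac Ch\|v_\varepsilon(t+h)-v_\varepsilon(t)\|_1\,|x-y|^\sigma .$$

Let $\varepsilon\to0$ along a sequence and use (7). Then let $h\to0$ along a sequence for which $u(t+h)\to u(t)$ almost everywhere. For $x,y$ outside a null set, this gives the inequality

$$\Phi(u(y,t))\le\Phi(u(x,t))+CMt^{-1}|x-y|^\sigma$$

in $[-\infty,\infty)$. Since $M>0$, we can choose $y$ with $u(y,t)>0$. Hence $\Phi(u(x,t))$ is finite for almost every $x$. Exchanging $x$ and $y$ shows that $\Phi(u(t))$ has a finite Hölder representative satisfying (8). ∎

### 3.3. Proof of (ii) and (iii)

**Upper bound.** Let $\mu=u(y,t)$. We have $\Phi(\mu)-\Phi(\mu/2)=c\mu^{-n}$. So (8) gives $u(x,t)\ge\mu/2$ whenever $|x-y|\le\ell$, where $\ell=(ct\mu^{-n}/M)^{1/\sigma}$. Therefore $\mu\ell\le M$, that is, $\mu^{\sigma-n}\le CM^{2s}/t$. This is the upper bound in (3).

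**Continuity.** Let $t$ range over a compact subset of $(0,\infty)$. There $u$ is bounded, so $\Phi^{-1}$ is Lipschitz on the range of $\Phi(u)$. By (8), the functions $u(\cdot,t)$ are uniformly Hölder continuous. Continuity of $t\mapsto u(t)$ in $L^1$ therefore implies continuity in the supremum norm.

**The equation.** For the same times, (8) bounds $|\Phi(u)|$ by a multiple of $(1+|x|)^\sigma$, which is integrable against $\omega$. For $\varepsilon\le1$ we have

$$\Phi(u)\le\Phi(u_\varepsilon)\le u_\varepsilon\le1+v_1 .$$

Since $L\zeta=O(\omega)$, dominated convergence carries (2) from $u_\varepsilon$ to $u$.

**Maximality.** If $w\le u_\varepsilon$ for every $\varepsilon$, then $w\le u$.

This completes the proof of [V, Theorem 1.1]. The lower bound in (3), which we have not needed, follows by scaling.

**Lower bound.** We claim that

$$\int_{-1}^1u_0\ge1\quad\Longrightarrow\quad u(\cdot,1)\ge c\ \text{ on }[-1,1].\tag{9}$$

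By order, we may assume that $u_0$ has mass $1$ and is supported in $[-1,1]$. With $R=\varepsilon^{\kappa-1}$, Lemma 1 and (6) give $\int_{|x|>2R}u(1)\le C\varepsilon^\kappa$. Fix $\varepsilon=\varepsilon(n,s)$ so that this is at most $1/2$. Then $u(y,1)\ge1/(8R)$ at some point with $|y|\le2R$, and (8) yields (9).

For general $u_0$ and a given point $(x,t)$, take

$$R=|x|+\rho_0+\big(t(2/M)^{1+n}\big)^\alpha,\qquad A=(R^{2s}/t)^{1/(1+n)}.$$

The datum $Au_0(R\,\cdot)$ has mass at least $AM/(2R)\ge1$ in $[-1,1]$. Its limit solution at time $1$ is $Au(R\,\cdot,t)$. By (9), $Au(x,t)\ge c$, which gives the lower bound in (3). ∎

## 4. Comparison for very weak solutions

**Lemma 3.** *Let $T<\infty$ and $\varepsilon>0$. Let $z\ge\varepsilon$ be a bounded solution, and let $w$ be a tame solution with $(w-\varepsilon)_+\in L^1(Q_T)$. Then*

$$\int(w-z)_+(t)\le\int(w-z)_+(0)\qquad(0<t<T).$$

*Proof.* Put $d=w-z$ and $q=\Phi(w)-\Phi(z)$. Then

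$$\partial_td+Lq=0,\qquad dq\ge0,\qquad q_+\le\varepsilon^{-1-n}(w-\varepsilon)_+\in L^1(Q_T).$$

We would like to test the equation with $\chi_R\mathbf 1_{\{d>0\}}$. We replace this function by the solution of an obstacle problem.

*Step 1: the test function.* Fix $R,\eta>0$, and put $I=[-2R,2R]$ and $K=\{\psi\in H^s(\mathbb R):0\le\psi\le\chi_R\}$. For $f\in L^1(I)$, extended by zero, define

$$J(\psi)=\frac\eta2\|L^{1/2}\psi\|_2^2-\int f\psi,\qquad F(f)=-\min_KJ .$$

The minimum exists by the direct method. The functional $F$ is $1$-Lipschitz on $L^1(I)$, and $F(f)\uparrow\sup_K\int f\psi=\int\chi_Rf_+$ as $\eta\downarrow0$.

The minimizer $\psi$ satisfies the Lewy–Stampacchia inequality

$$-f_--\eta|L\chi_R|\le\eta L\psi\le f_+ .\tag{10}$$

We include a proof, using submodularity as in [GM]. The double-integral formula for $\|L^{1/2}\psi\|_2^2$ gives

$$J(a\wedge b)+J(a\vee b)\le J(a)+J(b).$$

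Let $0\le\phi\in C_c^\infty$ and $\tau>0$. For $a=\psi+\tau\phi$ and $b=\chi_R$, we have $a\wedge b\in K$ and $a\vee b=\chi_R+h$ with $0\le h\le\tau\phi$. By minimality and convexity,

$$J(\psi+\tau\phi)-J(\psi)\ge J(\chi_R+h)-J(\chi_R)\ge-\tau\int(f_++\eta|L\chi_R|)\phi .$$

In the same way, $a=\psi-\tau\phi$ and $b=0$ give

$$J(\psi-\tau\phi)-J(\psi)\ge J(a\wedge0)\ge-\tau\int f_-\phi .$$

Dividing by $\tau$ and letting $\tau\to0$ proves (10).

*Step 2: the estimate.* Fix $0<t_1<t_2<T$. Let $d_j$ and $q_j$ be space-time mollifications of $d$ and $q$ with the same compactly supported kernel. The function $t\mapsto F(d_j(t))$ is Lipschitz on $[t_1,t_2]$.

At a point $t$ of differentiability, let $\psi$ be the minimizer for $f=d_j(t)\mathbf 1_I$. The function $\tau\mapsto F(d_j(\tau))-\int d_j(\tau)\psi$ has a minimum at $\tau=t$. Hence

$$\frac{d}{dt}F(d_j)=\int\psi\,\partial_td_j=-\int q_jL\psi\le\frac1\eta\int_I(d_jq_j)_-+\int(q_j)_+|L\chi_R| .$$

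The second equality is the equation tested with a mollification of $\psi$. Fubini's theorem applies there because $L\psi=O(\omega)$ by (10). The inequality also follows from (10).

Next, $d_jq_j\to dq\ge0$ in $L^1(I\times(t_1,t_2))$. If $d$ is locally bounded, this follows from

$$d_jq_j-dq=d_j(q_j-q)+(d_j-d)q$$

and dominated convergence. In the other tame case, $q$ and $q_j$ are locally bounded in $L^1_tL^\infty_x$, uniformly in $j$. The truncations of $d$ converge to $d$ locally in $C_tL^1_x$, which reduces this case to the first.

Now integrate in time, let $j\to\infty$, and then let $\eta\to0$. We obtain

$$\int\chi_Rd_+(t_2)\le\int\chi_Rd_+(t_1)+CR^{-2s}\|q_+\|_{L^1(Q_T)} .$$

Let $t_1\to0$ and then $R\to\infty$. ∎

*Proof of (iv).* Let $w$ be a tame integrable solution of (1). On any shorter time interval, apply Lemma 3 with $z(t)=\varepsilon+S^\varepsilon_t\min(u_0,k)$. This gives $\int(w-z)_+(t)\le\int(u_0-k)_+$. Letting $k\to\infty$ yields $w\le u_\varepsilon$, and hence $w\le u$. If $w$ conserves mass, then $w=u$. ∎

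## 5. Complement: proof of Theorem B

This section plays no part in the proof of Theorem A. We use convex integration, with concentration alternately in space and in time. Both kinds of concentration have been used for transport equations [MS, CL]. Constants may now depend on the functions involved.

**Setting.** Let $\Omega=\mathbb R\times(1,2)$, $g(t)=(t-1)(2-t)$ and $\beta=\Phi^{-1}$. Put

$$\|f\|_X=\sup_{1\le t\le2}\|f(t)\|_1,\qquad\|f\|_Y=\iint_\Omega|f|\,\omega .$$

For $Z\in C_c^\infty(\Omega)$, consider the pair

$$w=u+LZ,\qquad p=\Phi(u)-g-\partial_tZ,$$

extended by $(u,\Phi(u))$ outside $\Omega$. It satisfies $\partial_tw+Lp=0$ and $\int w(t)=M$.

Call the pair *admissible* if $w>0$ and $p<\Phi(w)$ in $\Omega$. The choice $Z=0$ is admissible. For an admissible pair, the two gaps

$$e=w-\beta(p),\qquad r=\Phi(w)-p$$

are continuous on $\overline\Omega$, positive in $\Omega$ and zero on $\partial\Omega$. The norms $\|e\|_X$ and $\|r\|_Y$ are finite. Moreover,

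$$e\ge c\,\omega\quad\text{for $t$ in any given compact subset of }(1,2).\tag{11}$$

Indeed, for such $t$ and large $|x|$ we have $e=u-\beta(\Phi(u)-g)+LZ\ge cu^{1+n}-C\omega$. By (3), $u^{1+n}\ge c(1+|x|)^{-2s}$, which dominates $\omega$.

**Lemma 4.** *Let $(w,p)$ be admissible and let $\nu>0$. Each of the following can be achieved by an admissible pair $(w',p')$ with gaps $e',r'$:*

**(a)** $\|w'-w\|_X\le3\|e\|_X$ *and* $\|p'-p\|_Y+\|r'\|_Y\le\nu$;

**(b)** $\|p'-p\|_Y\le3\|r\|_Y$ *and* $\|w'-w\|_X+\|e'\|_X\le\nu$.

*Proof.* For $0<\delta<1$, take a smooth $1$-periodic function $\theta$ of mean zero with $-2/\delta\le\theta\le1$ and $\theta=1$ outside $E=[0,\delta]+\mathbb Z$. Then $\int_0^1|\theta|\le2$. Let $\Theta_1,\Theta_2$ be smooth periodic functions with $L\Theta_1=\theta$ and $\Theta_2'=\theta$.

Take $a,b\in C_c^\infty(\Omega)$ with $0\le a<e$ and $0\le b<r$ in $\Omega$. Such functions can approximate $e$ and $r$ locally uniformly on $\overline\Omega$.

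In case (a), add $-aN^{-2s}\Theta_1(Nx)$ to $Z$. In case (b), add $-bN^{-1}\Theta_2(Nt+x)$. As $N\to\infty$ we get, uniformly,

$$\begin{aligned}
\text{(a)}\quad&w'=w-a\,\theta(Nx)+o(\omega),&&p'=p+o(1),\\
\text{(b)}\quad&w'=w+o(\omega),&&p'=p+b\,\theta(Nt+x)+o(1).
\end{aligned}$$

In (a) we used $2s>1$ and the bound $|L(ah)-aLh|\le C_a\|h\|_{C^1}\,\omega$. This bound follows from the product formula

$$L(ah)-aLh=hLa-c_s\int\frac{(a(x)-a(y))(h(x)-h(y))}{|x-y|^{1+2s}}\,dy .$$

The $o(1)$ terms are supported in a fixed compact subset of $\Omega$. The $o(\omega)$ terms vanish for $t$ outside a fixed compact subset of $(1,2)$.

Since $\theta\le1$, we have $e'\ge e-a+o(\omega)$ in case (a), and $e'\ge w-\beta(p+b)+o(\omega)$ in case (b). In each case the main term is continuous, positive in $\Omega$, and equal to $e$ outside a compact set. By (11), the new pair is admissible for large $N$.

Periodic averaging gives

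$$\limsup_N\|w'-w\|_X\le2\|e\|_X\ \text{ in (a)},\qquad\limsup_N\|p'-p\|_Y\le2\|r\|_Y\ \text{ in (b)}.$$

In each case the other increment tends to $0$.

To estimate the new gaps, split according to whether the argument of $\theta$ lies in $E$. In (a) we have $\Phi(w')\le\log(C/\delta)$ for large $N$, with $C\ge1$ depending only on $\sup w$. Thus

$$\limsup_N\|r'\|_Y\le\|\Phi(w-a)-p\|_Y+\delta\,\big\||p|+\log(C/\delta)\big\|_Y .$$

The right side tends to $0$ as $a\to e$ and $\delta\to0$, by dominated convergence.

In (b) we use $e'\le w'$ to get

$$\limsup_N\|e'\|_X\le\|w-\beta(p+b)\|_X+\sup_{1\le t\le2,\ y\in\mathbb R}\int_{E+y}w(t).$$

The right side tends to $0$ as $b\to r$ and $\delta\to0$. Indeed, $0\le w-\beta(p+b)\le w$, the function $w$ is bounded, and the tails of $w(t)$ are uniformly small because $w\in C([1,2];L^1)$.

So we choose $a$ or $b$ and $\delta$ first, and then take $N$ large. ∎

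*Proof of Theorem B.* Fix $0<\nu<\|g\|_Y/6$. Starting from $Z=0$, apply (a) and (b) alternately, with tolerance $\nu2^{-k}$ at step $k\ge1$. The resulting pairs satisfy

$$\|p_k-p_{k-1}\|_Y\le6\nu2^{-k}\quad(k\ge1),\qquad\|w_k-w_{k-1}\|_X\le6\nu2^{-k}\quad(k\ge2).$$

They converge to a pair $(w,p)$ with $\partial_tw+Lp=0$. The limit $w$ belongs to $C([0,\infty);L^1)$, has mass $M$, and equals $u$ outside $\Omega$.

Along odd $k$ we have $\|\Phi(w_k)-p_k\|_Y\to0$. Passing to a subsequence that converges almost everywhere gives $p=\Phi(w)$. So $w$ is an integrable solution of (1).

Finally, $\|\Phi(w)-\Phi(u)+g\|_Y\le6\nu<\|g\|_Y$, so $w\ne u$. Since $w$ and $u$ have the same mass at every time, $w\le u$ is impossible. ∎
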